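\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Multistate Landau-Zener model: proof of the semiclassical ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinitsyn conjectured in 2015 that a multistate Landau-Zener (LZ) model is solved exactly by the independent crossing approximation if its spectrum passes two tests: loops in the level diagram have zero area, and uncoupled levels cross exactly. We prove the conjecture in the refined form of Sinitsyn and Chernyak. For any number of states, with parallel levels and multiple crossings allowed, the scattering matrix is the ordered product of the scattering matrices of the individual crossings, with explicit phases. If the avoided crossings are pairwise, all these phases cancel, including the Stokes phases, and the Hamiltonian has a commuting partner. The proof turns the two tests into data on the connectivity graph, as in the theory of multitime LZ models, and combines these data with the geometry of the spectral curve.
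\end{abstract}

\maketitle

\section{Introduction}

Exactly solvable driven quantum systems are rare, and approximate theories of nonadiabatic dynamics are tested against them. The oldest is the two-state Landau-Zener (LZ) model \cite{lz}. Its multistate version \cite{be} has no known general solution. When the level crossings are far apart, one can estimate the amplitudes by treating each crossing separately and summing over trajectories. For some models \cite{do,bowtie}, this estimate turns out to be exact at any separation of the crossings.

Sinitsyn proposed to recognize such models by two properties of their spectra \cite{six}. Sinitsyn and Chernyak refined these \emph{integrability conditions} and extended them to multiple crossings \cite{quest}. The conjecture is that they make the estimate, called the \emph{semiclassical ansatz}, exact. Many solvable models were discovered in this way. The evidence for the conjecture itself was numerical \cite{quest,large}.

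Later progress took another route. If the Hamiltonian has a suitable commuting partner, one can add a second time and move the evolution path to a region where the crossings are independent \cite{commute}. Partners that are linear in all times define the multitime LZ (MTLZ) models \cite{large}, which Chernyak, Sinitsyn and Sun described by quadratic and linear forms on a graph \cite{mtlz}. Chernyak, Li, Sun and Sinitsyn allowed a term $\sim1/\tau$ in the partner, found such partners for almost all known solvable models, and derived both the ansatz and the two conditions from them \cite{parallel}. These works, as well as the recent searches and constructions \cite{nogo,search,majorana}, start from the partner. To our knowledge, the implication that starts from the two spectral conditions has remained open.

In this article we prove that implication. We use the graph description of Ref.~\cite{mtlz} in the reverse direction. The zero-area rule supplies the quadratic forms on the vertices, and the exact crossings supply the relations on paths of length two. Two obstacles remain. With parallel levels, the resulting operator need not commute with the Hamiltonian. Moreover, the ansatz omits phases that could accumulate around loops of the graph. We treat the first by letting the couplings move with the second time, and the second by computing periods on the spectral curve.

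Sections II and III define the models and state the results. In section IV we pass from the spectral conditions to data on the graph. Section V proves the product formula, and section VI proves the cancellation of phases. An example and a discussion follow in sections VII and VIII. The appendices prove the properties that are stated along the way.

\section{Level diagrams and integrability conditions}

Consider the equation
\begin{equation}
i\dot\psi=H(t)\psi,\qquad H(t)=Bt+E+V,
\label{H}
\end{equation}
where $B={\rm diag}(\beta_a)$ and $E={\rm diag}(e_a)$ are real $N\times N$ matrices and $V$ is Hermitian. As usual, the basis is chosen so that $V_{ab}=0$ whenever $\beta_a=\beta_b$. The \emph{levels} $\ve_a(t)=\beta_at+e_a$ may be parallel, but no two of them coincide. For nonparallel levels we write
\[
\beta_{ab}=\beta_a-\beta_b,\qquad t_{ab}=-\frac{e_a-e_b}{\beta_{ab}},\qquad \gamma_{ab}=\frac{V_{ab}V_{ba}}{\beta_{ab}} .
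\]

The \emph{connectivity graph} $\Gamma$ has a vertex for every level and an edge for every nonzero coupling. We take it to be connected, since otherwise the model splits. An antisymmetric function on the edges is a \emph{gradient} if it has the form $\mu_a-\mu_b$, i.e., if it sums to zero around every loop.

Let $t_1<\dots<t_L$ be the distinct values of $t_{ab}$ over all nonparallel pairs. Let $V_u$ be the part of $V$ with $t_{ab}=t_u$. The connected components of the graph of $V_u$, including isolated vertices, are the \emph{clusters} at $t_u$. The levels of a cluster pass through one point of the level diagram and have different slopes. The \emph{projected Hamiltonian} at $t_u$ is $Bs+V_u$, with $s=t-t_u$. It has one block for each cluster.

For real $t$, the eigenvalues and eigenprojectors of a Hermitian analytic matrix can be chosen analytic (Rellich's theorem \cite{kato}). An \emph{exact crossing} is a real zero of the difference of two such eigenvalues, counted with multiplicity. The integrability conditions \cite{quest} are the following.

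(i) Every loop of $\Gamma$, drawn along the levels in the diagram, encloses zero signed area.

(ii) Let two or more clusters $K_j$ pass through one point $P$ of the diagram. For all small $g>0$, the eigenvalues of $Bt+E+gV$ have near $P$ at least
\begin{equation}
\sum_{j<k}|K_j||K_k|+\sum_j\nu_j
\label{count}
\end{equation}
exact crossings, where $\nu_j$ is the number of exact crossings in the projected Hamiltonian of $K_j$ alone.

The first sum in (\ref{count}) is the requirement of Ref.~\cite{quest}: one crossing for every pair of levels that is not joined by a coupling path at $P$. The second sum is our convention for a degenerate case that the verbal formulation leaves ambiguous, and it says that these crossings come in addition to a cluster's own. It is zero for single levels, pairs and chains. At an ordinary crossing of two uncoupled levels, (ii) just says that no gap opens.

The area of a loop is $-\frac12\sum\beta_{ab}t_{ab}^2$, summed over its oriented edges. Hence (i) means that there is a real matrix $\Phi={\rm diag}(\phi_a)$ with $\phi_a-\phi_b=\beta_{ab}t_{ab}^2$ on all edges.

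\section{Exact form of the scattering matrix}

Define diagonal matrices $\Lambda$, $y_u$, $\xi_u$ and $\vartheta$ by
\begin{gather*}
\Lambda_a(x)=\tfrac12\beta_ax^2+e_ax+\tfrac12\phi_a,\qquad
y_{u,a}=\sum_{c:\,t_{ac}=t_u}\gamma_{ac},\qquad
\xi_{u,a}=\sum_{c:\,t_{ac}\ne t_u}\gamma_{ac}\ln|t_u-t_{ac}|,\\
\vartheta_a(t,\tau)=\tau^2\Lambda_a(t/\tau)+\sum_c\gamma_{ac}\ln|t-\tau t_{ac}| .
\end{gather*}
Let $U$ and $U_u$ be the evolution operators of $H$ and of $Bs+V_u$. The full and the projected scattering matrices are
\[
S=\lim_{T\to\infty}e^{i\vartheta(T,1)}U(T,-T)e^{-i\vartheta(-T,1)},\qquad
S_u=\lim_{T\to\infty}e^{i\vartheta^u(T)}U_u(T,-T)e^{-i\vartheta^u(-T)},
\]
where $\vartheta^u(s)=\frac12Bs^2+y_u\ln|s|$. The transition probabilities are $|S_{ab}|^2$.

\medskip
\noindent{\bf Theorem 1.} {\it Suppose that (i) and (ii) hold. Then, at any strength of the couplings,}
\begin{equation}
S=\tilde S_L\cdots\tilde S_2\tilde S_1,\qquad \tilde S_u=e^{i\xi_u}S_ue^{-i\xi_u}.
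\label{product}
\end{equation}

In particular, if trajectories do not interfere, the probability matrix is the ordered product of the projected probability matrices. This is how the ansatz is applied to multiple crossings in Ref.~\cite{quest}.

For pairwise crossings the conjecture says more. Let $S_u^0$ be the unit matrix except for one block
\begin{equation}
\begin{pmatrix}\sqrt{p_{ab}}&-i\sigma\sqrt{1-p_{ab}}\\ -i\bar\sigma\sqrt{1-p_{ab}}&\sqrt{p_{ab}}\end{pmatrix},
\qquad p_{ab}=e^{-2\pi|\gamma_{ab}|},\quad \sigma=\frac{V_{ab}}{|V_{ab}|},
\label{simple}
\end{equation}
for each edge with $t_{ab}=t_u$. The ansatz uses only these simplified matrices. For real couplings, Ref.~\cite{quest} writes their complex conjugates, which give the same probabilities.

\medskip
\noindent{\bf Theorem 2.} {\it Suppose that (i) and (ii) hold and that no cluster has more than two levels.}

(a) {\it There are constant Hermitian matrices $W$ and $\hat C$ such that $Bt+E\tau+V$ commutes with $Et+\Phi\tau+W+\hat C/\tau$ for all $t$ and $\tau\neq0$.}

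(b) {\it For each $\gamma>0$, every loop of $\Gamma$ passes the edges with $|\gamma_{ab}|=\gamma$ equally often toward larger and toward smaller slope. In particular, $\Gamma$ is bipartite.}

(c) {\it There is a real diagonal matrix $\mu$ such that $S=e^{i\mu}S^0_L\cdots S^0_1e^{-i\mu}$. Thus the semiclassical ansatz gives the exact transition probabilities.}

\section{Spectral conditions as data on the graph}

\subsection{Forms on the vertices and paths of length two}

By the definition of $\Phi$, on every edge
\begin{equation}
\Lambda_a(x)-\Lambda_b(x)=\tfrac12\beta_{ab}(x-t_{ab})^2 .
\label{rankone}
\end{equation}
This is the rank-one relation of Ref.~\cite{mtlz} for two times. Summing it along paths, we see that it holds for any two levels of a cluster. Hence $\Lambda(t_u)$ commutes with $V_u$ and $S_u$.

Suppose that $a\ne b$ belong to one cluster and that $c$ is coupled to both. Then
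\[
\beta_{ab}(x-t_{ab})^2=\beta_{ac}(x-t_{ac})^2+\beta_{cb}(x-t_{cb})^2 .
\]
All three coefficients are nonzero, and up to three squares with distinct roots are linearly independent. Therefore $t_{ac}=t_{cb}=t_{ab}$. This is the argument that excludes triangles in Ref.~\cite{mtlz}.

Now define Hermitian matrices $W$ and $C$ by
\[
W_{ab}=-t_{ab}V_{ab},\qquad
C_{ab}=\sum_c\frac{V_{ac}V_{cb}}{\beta_{ac}}\ \ \text{if }\beta_a=\beta_b,\qquad C_{ab}=0\ \ \text{otherwise}.
\]
The diagonal part of $C$ is $C_d=\sum_uy_u$. Following Ref.~\cite{parallel}, put $F=Et+\Phi+gW+g^2C$. Since $[B,W]=[E,V]$, $[E,W]=[\Phi,V]$ and $[B,C]=0$, we have
\begin{equation}
[Bt+E+gV,\,F]=g^2M+g^3[V,C],\qquad M=[V,W]+[E,C].
\label{comm}
\end{equation}
The entries of $M$ are sums over paths of length two:
\[
M_{ab}=\sum_cV_{ac}V_{cb}(t_{ac}-t_{cb})+(e_a-e_b)C_{ab}.
\]
They vanish if $\beta_a=\beta_b$, because then $t_{ac}-t_{cb}=-(e_a-e_b)/\beta_{ac}$. They also vanish if $a\neq b$ lie in one cluster, because then $t_{ac}=t_{cb}$. The other entries are controlled by condition (ii).

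\subsection{Consequences of the exact crossings}

Let $\Pi_a(t,g)$ be the perturbation series in $g$ for the eigenprojector of $Bt+E+gV$ that starts with $|a\rangle\langle a|$. Its coefficients are polynomial in $V$ and rational in $t$, with poles only at the times $t_u$. For an edge with $t_{ab}=t_u$, define
\begin{equation}
\kappa_{ab}=(2C_{aa}-y_{u,a})-(2C_{bb}-y_{u,b}).
\label{kappa}
\end{equation}
We write $V\circ z$ for the matrix with entries $V_{ab}z_{ab}$. In appendix~A we prove three properties.

(iii) For every cluster $K$ at $t_u$, the sum $\Pi_K=\sum_{a\in K}\Pi_a$ is holomorphic in $(t,g)$ near $(t_u,0)$. If no cluster has more than two levels and $g>0$ is small, then eigenvalues coincide at nonreal $t$ only at simple branch points. There are two of them for each edge $\{a,b\}$, and they exchange the sheets $a$ and $b$.

(iv) $M=0$ and $[C,V]=V\circ\kappa$.

(v) For every complex $s$, the couplings $V\circ e^{s\kappa}$ also satisfy (iv), with the same $\kappa$. They give the same polynomial $\det(p-Bt-E\tau-V\circ e^{s\kappa})$ as $V$ does.

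\subsection{The second time}

For $\tau>0$ put $V(\tau)=V\circ\tau^{-i\kappa}$. This matrix is Hermitian and has the same parameters $\gamma_{ab}$ as $V$. Build $W(\tau)$ and $C(\tau)$ from it, and define
\begin{equation}
H(t,\tau)=Bt+E\tau+V(\tau),\qquad H'(t,\tau)=Et+\Phi\tau+W(\tau)+C(\tau)/\tau .
\label{pair}
\end{equation}
By (\ref{comm}), (iv) and (v),
\[
i[H,H']=-\frac{i}{\tau}V(\tau)\circ\kappa=\partial_\tau H-\partial_tH'.
\]
This is the compatibility condition for $i\partial_t\psi=H\psi$ and $i\partial_\tau\psi=H'\psi$. Thus $V(\tau)$ is an explicit solution of the isomonodromy equations \cite{iso} of the model.

If there are no parallel levels, $C$ is diagonal and (iv) gives $[V,W]=0$. Then $Bt+E\tau+V$ and $Et+\Phi\tau+W$ form an MTLZ family, whatever the sizes of the clusters.

\section{Factorization of the scattering matrix}

We now prove Theorem 1 by the path deformation of Ref.~\cite{commute}. The large-$\tau$ analysis is of a standard type \cite{cdv}, but we need all its phases. Let $S(\tau)$ be the scattering matrix of $H(t,\tau)$, defined with $\vartheta(t,\tau)$, so that $S(1)=S$. In this section $\tau\geq1$, $\ve_a=\beta_at+e_a\tau$, and $d(t)=\min_u|t-\tau t_u|$.

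\subsection{Evolution between the crossings}

Put $X_{ab}=V_{ab}(\tau)/(\ve_a-\ve_b)$ on the edges. Then $X=O(1/d)$ and $\dot X=O(d^{-2})$. The unitary change of basis $e^{X}$ turns $H$ into $\ve+R+O(d^{-2})$, where $R=\frac12[X,V(\tau)]$. Here $R=O(1/d)$, $\dot R=O(d^{-2})$, and $\ve_a+R_{aa}=\partial_t\vartheta_a$.

A second change $e^Y$, with $Y_{ab}=R_{ab}/(\ve_a-\ve_b)$ for $a\ne b$, removes the off-diagonal part of $R$. All level differences are bounded below, so $Y=O(1/d)$ and $\dot Y=O(d^{-2})$. The Hamiltonian becomes $\partial_t\vartheta+O(d^{-2})$. Therefore, on any interval where $d\ge T$,
\begin{equation}
U(t'',t')=e^{-i\vartheta(t'',\tau)}e^{i\vartheta(t',\tau)}+O(1/T),
\label{outer}
\end{equation}
uniformly in $\tau$. This estimate also shows that the limits defining $S(\tau)$ exist. Applied to each cluster, it does the same for $S_u$.

\subsection{Evolution near a crossing}

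Fix $T$, put $t=\tau t_u+s$ with $|s|\le T$, and let $\tau\to\infty$. With $Z_u=Bt_u+E$,
\begin{equation}
\vartheta(t,\tau)=\tau^2\Lambda(t_u)+\tau Z_us+\vartheta^u(s)+(C_d-y_u)\ln\tau+\xi_u+o(1)\qquad (s=\pm T).
\label{theta}
\end{equation}
In the interaction picture of $\tau Z_u$, the couplings $V_u(\tau)$ are constant in $s$ and all the others oscillate with frequencies of order $\tau$. One integration by parts shows that the latter contribute $O(1/\tau)$. What remains is the evolution with $Bs+V_u(\tau)$, and by (\ref{kappa}),
\[
V_u(\tau)=\tau^{-i(2C_d-y_u)}V_u\,\tau^{i(2C_d-y_u)} .
\]
Combining this with (\ref{theta}), we find
\[
e^{i\vartheta(\tau t_u+T,\tau)}\,U(\tau t_u+T,\tau t_u-T)\,e^{-i\vartheta(\tau t_u-T,\tau)}
=\tau^{-iC_d}\tilde S_u\tau^{iC_d}+O(1/T)+o(1).
\]
The outer factors do not depend on $u$. Using (\ref{outer}), and letting first $\tau$ and then $T$ tend to infinity, we obtain
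\begin{equation}
\lim_{\tau\to\infty}\tau^{iC_d}S(\tau)\tau^{-iC_d}=\tilde S_L\cdots\tilde S_1 .
\label{limit}
\end{equation}

\subsection{Deformation of the path}

The system (\ref{pair}) is compatible. Hence the evolution from $t=-T$ to $t=T$ at fixed $\tau$ equals the one at $\tau=1$, completed by two legs along which $t=\pm T$ and only $\tau$ changes.

Off-diagonal entries of $W$ and $C$ connect only levels with $e_a\ne e_b$. On the legs, they therefore oscillate with frequencies of order $T$ and drop out as $T\to\infty$. The diagonal part of $H'$ is $\partial_\tau\vartheta+C_d/\tau+O(1/T)$. It follows that $S(\tau)=\tau^{-iC_d}S\,\tau^{iC_d}$. Together with (\ref{limit}), this proves Theorem 1.

\section{Pairwise avoided crossings}

In this section no cluster has more than two levels, and $H=Bt+E\tau+V$ has constant couplings. Let $\Sigma_\tau$ be the compact Riemann surface of the curve $\det(p-H)=0$ in the variables $(t,p)$. For large real $\tau$ it is described by property (iii) with $g=1/\tau$. It is connected because $\Gamma$ is. The $N$ sheets over $t=\infty$ are unramified, and on them the eigenvectors tend to the basis vectors.

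\subsection{Commuting partner}

We first show that $\kappa$ is a gradient. The tool is the classical description of isospectral matrices by line bundles \cite{vmm}.

The Zariski closure of the group $\{e^{s\kappa}\}$ is an algebraic torus. By (v), all matrices $Bt+E\tau+V\circ z$ with $z$ in this torus have the same characteristic polynomial. The Lie algebra of the torus contains $\kappa$ and is spanned by integer vectors $m$. It suffices to show that each such $m$ is a gradient.

Fix a large $\tau$ and put $H_w=Bt+E\tau+V\circ w^m$. The eigenvectors of $H_w$ form a line bundle $\mathcal L_w$ on $\Sigma_\tau$. They are rational in $w$, so for all but finitely many $w$ these bundles are restrictions of one line bundle on $\Sigma_\tau\times\mathbb P^1$. Such restrictions are all isomorphic.

Take two nonexceptional points $w,w'$ on the unit circle, so that both Hamiltonians are Hermitian for real $t$. An isomorphism $\mathcal L_{w'}\to\mathcal L_w$ maps eigenvectors to eigenvectors on every sheet. It thus defines a matrix $G(t)$ with $GH_{w'}=H_wG$.

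This matrix is holomorphic and invertible at every point of the $t$-sphere, because local generators of either bundle give a holomorphic basis of $\mathbb C^N$. That is clear where the spectrum is simple and at infinity. At real $t$ it follows from Rellich's theorem. At a simple branch point $t_0$, write the generator as $\psi'(t)+\zeta\psi''(t)$ with $\zeta=\sqrt{t-t_0}$. Since $p=p_0+c\zeta+\dots$ with $c\ne0$, the vectors $\psi'(t_0)$ and $\psi''(t_0)$ form a Jordan chain and are independent.

Hence $G$ is constant, and it is diagonal by its value at infinity. So $V\circ w^m$ and $V\circ w'^m$ have equal products around every loop. This holds for infinitely many ratios $w/w'$, so $m$ sums to zero around every loop.

Thus $\kappa_{ab}=\theta_a-\theta_b$ for a real diagonal matrix $\theta$. By (iv), $\hat C=C-\theta$ commutes with $V$, and so $H'=Et+\Phi\tau+W+\hat C/\tau$ commutes with $H$. This proves Theorem 2(a). From now on $H'$ denotes this operator.

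\subsection{Periods on the spectral curve}

We use the following standard construction \cite{nenciu}. For an isolated group of eigenvalues of $H$ with spectral projector $\varrho_0$, there is a unique formal series $\varrho=\sum_n\hbar^n\varrho_n$ such that
\begin{equation}
\varrho^2=\varrho,\qquad i\hbar\,\partial_t\varrho=[H,\varrho].
\label{super}
\end{equation}
The coefficients are holomorphic wherever the group is isolated, and they are additive over disjoint groups. For one simple eigenvalue $p$, they are universal polynomials in $\varrho_0$, the reduced resolvent, and their $t$-derivatives. They are then rational in $(t,\tau,p)$, and Hermitian for real $t$ and $\tau$.

Because $H'$ is a commuting partner, the series $J=i\hbar\partial_\tau\varrho-[H',\varrho]$ satisfies $i\hbar\partial_tJ=[H,J]$ and $J=\varrho J+J\varrho$. Its leading coefficient commutes with $H$ and is off-diagonal with respect to $\varrho_0$, so $J=0$. Consequently $\partial_\tau\tr(\varrho H)=\tr(\varrho E)=\partial_t\tr(\varrho H')$, and each rational form
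\[
\Omega_n=\tr(\varrho_nH)\,dt+\tr(\varrho_nH')\,d\tau
\]
is closed on the surface $\det(p-H)=0$. This has a strong consequence.

(vi) For large real $\tau$ and every $n\geq0$, the integral of $\Omega_n$ over any closed contour on $\Sigma_\tau$ that avoids its poles has zero real part.

\underline{Proof}: The residues of $\Omega_n$ on $\Sigma_\tau$ are real. Indeed, over real $t$ and over infinity, the form is real on each sheet. At a simple branch point, the residue equals that of the sum over the two sheets, and this sum is holomorphic by additivity. By (iii) there are no other poles. So the real parts of the periods define a class $\alpha\in H^1(\Sigma_\tau,\mathbb R)$.

Since $\Omega_n$ is closed, its residues and periods stay constant when $\tau$ moves in the complex plane outside a finite set. Hence $\alpha$ is invariant under monodromy.

Let $\mathcal X\to\mathbb P^1$ be a smooth projective model of the surface, fibered over $\tau$. Deligne's theorem of the fixed part \cite{deligne} states that every monodromy-invariant cohomology class of a smooth fiber is the restriction of a class on $\mathcal X$. Thus $\alpha$ is the restriction of ${\rm Re}\,\eta$ for a holomorphic one-form $\eta$ on $\mathcal X$.

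Consider the fiber over $\tau=\infty$ in the variables $x=t/\tau$ and $g=1/\tau$. The surface is an $N$-sheeted cover of the $(x,g)$ plane. Near $g=0$ it is unramified except at the points $x=t_u$; this includes $x=\infty$. At $x=t_u$ it splits by (iii) into smooth sheets and one double cover for each edge with $t_{ab}=t_u$. The discriminant of such a double cover is
\[
\beta_{ab}^2(x-t_u)^2+4|V_{ab}|^2g^2+\text{higher-order terms}.
\]
This is an ordinary double point, and it is resolved by a rational curve. So we can choose $\mathcal X$ such that all components of this fiber are rational.

The form $\eta$ vanishes on rational curves. The integral of $i\eta\wedge\bar\eta$ is the same over all fibers, so it is zero over $\Sigma_\tau$. Hence $\eta$ vanishes on $\Sigma_\tau$, and $\alpha=0$. $\square$

\subsection{Cancellation of phases}

We apply (vi) to a contour that follows a loop of $\Gamma$. Fix a large $T$. For an edge with $\beta_{ab}>0$ and $t_{ab}=t_u$, let its \emph{bridge} be the path on which $s=t-\tau t_u$ runs from $-T$ to $T$ along the upper branch of the avoided crossing. It starts on sheet $b$ and ends on sheet $a$. We shift it slightly off the real axis to miss the exact crossings.

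Join the bridges of consecutive edges on their common sheet. The joining paths follow the real axis and go around the points $\tau t_u$ on semicircles of radius $T$. On them $d\ge T$ and $\int|dt|/d^2=O(1/T)$.

To estimate the integrand, we use the identity
\begin{equation}
\tr(\varrho H)-p=i\hbar\,\frac{\tr(\varrho\,\dot\varrho\,\varrho_0)}{\tr(\varrho\varrho_0)} .
\label{energy}
\end{equation}
It follows from $\varrho(H-p)\varrho=(\tr\varrho H-p)\varrho$ and $(H-p)\varrho\varrho_0=i\hbar\dot\varrho\varrho_0$.

Near the joining paths, all gaps are at least of order $d$. So $\varrho_0-|a\rangle\langle a|$, the reduced resolvent, and all $\varrho_n$ with $n\ge1$ are $O(1/d)$. Cauchy's estimate and (\ref{energy}) give $\tr(\varrho_nH)=O(d^{-2})$ for $n\ge1$. For $n=0$, second-order perturbation theory gives ${\rm Re}\int p\,dt=\vartheta_a({\rm end})-\vartheta_a({\rm start})+O(1/T)$.

On a bridge, as $\tau\to\infty$, the quantities $p-\tau Z_{u,a}$, $\varrho_0$ and the reduced resolvent converge to those of the projected Hamiltonian at that point of the diagram. So do their derivatives. By (\ref{energy}) and the uniqueness in (\ref{super}), for $n\geq1$ the integrand converges to that of the two-state LZ model with $\gamma=\gamma_{ab}$. The limit is holomorphic near the real axis, and appendix~B shows that
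\begin{equation}
\int_{-\infty}^{\infty}\tr(\varrho_{2l}H_{\rm LZ})\,ds=\frac{(-1)^l\mathcal B_{2l}}{2l}\,\gamma^{1-2l},\qquad l\ge1,
\label{voros}
\end{equation}
where $\mathcal B_{2l}\ne0$ are the Bernoulli numbers.

Let $n_\gamma$ be the number of times the loop passes edges with $|\gamma_{ab}|=\gamma$ toward larger slope, minus the number of times it passes them toward smaller slope. Letting $\tau\to\infty$ and then $T\to\infty$ in (vi), we obtain
\[
\sum_\gamma n_\gamma\,\gamma^{1-2l}=0\qquad\text{for all }l\ge1 .
\]
For large $l$, the smallest $\gamma$ with $n_\gamma\ne0$ would dominate the sum. So all $n_\gamma$ vanish, which proves Theorem 2(b). Equivalently, \emph{every odd function of $\gamma_{ab}$ is a gradient}.

Now take $n=0$. With $\gamma=\gamma_{ab}>0$, we have
\begin{equation}
\int_{-T}^T\sqrt{\tfrac14\beta_{ab}^2s^2+\gamma\beta_{ab}}\;ds=\tfrac12\beta_{ab}T^2+\gamma\ln(\beta_{ab}T^2)+\gamma-\gamma\ln\gamma+O(T^{-2}).
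\label{action}
\end{equation}
Comparing this with (\ref{theta}), we find that, up to terms that vanish in our double limit, the bridge contributes
\[
\vartheta_a({\rm end})-\vartheta_b({\rm start})-\Theta_{ab}-(C_{aa}-C_{bb}-2\gamma_{ab})\ln\tau,
\]
where
\[
\Theta_{ab}=\gamma\ln\gamma-\gamma-\gamma\ln\beta_{ab}+\xi_{u,a}-\xi_{u,b}.
\]
Around the loop, the $\vartheta$ terms cancel against the joining paths. The $\ln\tau$ terms cancel because $\gamma_{ab}$ is a gradient. By (vi), $\Theta_{ab}$, extended antisymmetrically, is therefore a gradient as well.

Finally, the two-state solution \cite{lz} shows that the block of $S_u$ for this edge differs from (\ref{simple}) only by a factor $e^{i\varphi}$ in the entry $ab$ and $e^{-i\varphi}$ in the entry $ba$. Here
\[
\varphi=\chi(\gamma)-\gamma\ln\beta_{ab},\qquad \chi(\gamma)=\frac\pi4+\arg\Gamma_{\rm E}(1+i\gamma),
\]
and $\Gamma_{\rm E}$ is Euler's gamma function. In $\tilde S_u$ this phase becomes
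\[
\varphi+\xi_{u,a}-\xi_{u,b}=\Theta_{ab}+\big[\chi(\gamma)-\gamma\ln\gamma+\gamma\big].
\]
Both terms are gradients, so the sum equals $\mu_a-\mu_b$ for some real $\mu$. Hence $\tilde S_u=e^{i\mu}S_u^0e^{-i\mu}$ for every $u$, and (\ref{product}) gives Theorem 2(c).

\section{Four-state example}

The following model provides a direct check of Theorem 2(b):
\[
H=\begin{pmatrix}t&gx_1&gx_2&0\\ gx_1&1&0&g\lambda x_2\\ gx_2&0&-1&g\lambda x_1\\ 0&g\lambda x_2&g\lambda x_1&-t\end{pmatrix},
\]
with real nonzero $x_1$, $x_2$ and $\lambda$. Condition (i) holds, and the only uncoupled crossing is that of levels 1 and 4.

Eliminate states 2 and 3 at energy $p$. The effective coupling of states 1 and 4 is $2g^2\lambda x_1x_2\,p/(p^2-1)$, so an exact crossing must have $p=0$. The two effective diagonal entries vanish there at $t=g^2(x_1^2-x_2^2)$ and at $t=g^2\lambda^2(x_1^2-x_2^2)$. Thus (ii) holds if and only if
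\[
(1-\lambda^2)(x_1^2-x_2^2)=0 .
\]
The two paths from level 1 to level 4 carry the LZ parameters $g^2\{x_1^2,\lambda^2x_2^2\}$ and $g^2\{x_2^2,\lambda^2x_1^2\}$. These pairs coincide under exactly the same condition, as the theorem requires.

When the condition fails, the gap is only of order $g^4$. So perturbative tests of (ii) through third order are not sufficient in the presence of parallel levels.

\section{Discussion}

The two conditions of Refs.~\cite{six,quest} are sufficient for the exact factorization of the scattering matrix. A model that satisfies them needs no separate search for a partner and no numerical test of its solution. We add three remarks.

(1) For pairwise avoided crossings, the $t/\tau$-families of Ref.~\cite{parallel} contain every model that passes the two tests, and not only the examples known so far. Cancellation of phases was argued earlier for MTLZ families \cite{large}. The proof given here is independent and includes parallel levels. Theorem 2(b) also accounts for the observation \cite{large} that the same LZ parameters recur on different edges.

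(2) For clusters of three or more levels, we prove the product formula with the phases $\xi_u$ retained. We do not claim that these phases can be dropped when trajectories interfere. If such clusters and parallel levels occur together, we have not shown that $\kappa$ is a gradient. In that case we obtain the compatible pair (\ref{pair}), but not necessarily a commuting one. For any given model, this can be checked from (\ref{kappa}).

(3) We have not considered permanently degenerate levels. Nor do we address whether integrability is necessary for solvability \cite{patra,hu}, which is a different question.

\appendix

\section{Proofs of properties (iii)--(v)}

In this appendix $H=Bt+E+gV$ and $\ve=Bt+E$.

\medskip
Property (iii): {\it the projectors $\Pi_K$ are holomorphic, and pairwise avoided crossings produce only simple nonreal branch points.}

\underline{Proof}: Let $n$ levels pass through the point $P=(t_u,\ve_P)$ of the cluster $K$. For $|t-t_u|\le r$, with $r$ and $g$ small, the corresponding $n$ eigenvalues are separated from the others. Their total projector and their discriminant $\Delta(t,g)$ are holomorphic. This proves the first claim if $K$ is the only cluster at $P$.

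Since $\Delta(t,0)$ is proportional to $(t-t_u)^{n(n-1)}$, there are $n(n-1)$ zeros of $\Delta$ in the disc. Put $t=t_u+gs$. By first-order degenerate perturbation theory, the numbers $(p-\ve_P)/g$ converge to the eigenvalues of $Bs+V_u$ on these $n$ levels. The discriminant of the latter is
\[
\delta(s)=\prod_j\delta_j(s)\prod_{j<k}{\rm Res}_{jk}(s)^2,
\]
where $\delta_j$ is the discriminant of the block $K_j$ and ${\rm Res}_{jk}$ is the resultant of the characteristic polynomials of two blocks. The slopes are distinct, so $\deg\delta=n(n-1)$ and $\deg{\rm Res}_{jk}=|K_j||K_k|$. Hence the zeros of $\Delta$, in the variable $s$, converge to those of $\delta$.

Each exact crossing gives a double real zero. So $\delta$ has at most twice the number (\ref{count}) of real zeros, while by (ii) $\Delta$ has at least that many. It follows that all zeros of the resultants are real, and that every zero of $\Delta$ that approaches the real axis is itself real.

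Choose a thin rectangle $Q$ in the $s$-plane that contains the real zeros of $\delta$ in its interior, and no other zeros. Outside $Q$, the eigenvalues of different clusters stay apart. For bounded $s$ this follows from the convergence, and for large $|s|$ from Gershgorin's theorem. So $\Pi_K$ continues from the circle $|t-t_u|=r$ to the boundary of $Q$.

Inside $Q$, every eigenvalue and eigenprojector is holomorphic, because the spectrum is simple off the real axis and Rellich's theorem applies on it. Thus, for small $g>0$, $\Pi_K$ is holomorphic in the whole disc. Its negative Laurent coefficients, computed on the circle, are holomorphic in $g$ and therefore vanish identically. Cauchy's formula gives joint holomorphy.

For a cluster of two levels, $\delta_j$ has two simple nonreal zeros, and for a single level it has none. Outside the discs the spectrum is simple by Gershgorin's theorem. This gives the second claim. $\square$

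\medskip
For the next two proofs, regard $V_{ab}$ and $V_{ba}$ on the edges as independent variables. Let $I$ be the ideal generated by the entries of the negative Laurent coefficients at $t_u$ of all $\Pi_K$, for all $u$ and at all orders in $g$. By (iii), the given couplings are a zero of $I$. We compute modulo $I$.

\medskip
Property (iv): {\it $M=0$ and $[C,V]=V\circ\kappa$.}

\underline{Proof}: Fix $t_u$, and put $G=\sum_K\Pi_K(t,g)\Pi_K(t,0)$, summed over the clusters at $t_u$. This series is regular at $t_u$, and $G=1+O(g)$. Its first-order term has zero diagonal blocks. The matrix $h=G^{-1}HG$ is block diagonal, with blocks $\ve+gV_{KK}+O(g^2)$. Put $\tilde F=F+t_uH$ and $f=G^{-1}\tilde FG=\sum g^kf_k$. By (\ref{comm}),
\begin{equation}
[h,f]=G^{-1}\big(g^2M+g^3[V,C]\big)G .
\label{hf}
\end{equation}

Consider an off-diagonal block of $f$. If it starts at order $g^k$, then the same block of the left side starts with the entries $g^k(\ve_a-\ve_b)(f_k)_{ab}$, which are not all zero. So $k\geq2$ and $M_{ab}=(\ve_a-\ve_b)(f_2)_{ab}$. If $t_{ab}=t_u$, setting $t=t_u$ gives $M_{ab}=0$. Together with the cases treated in section IV\,A, this proves $M=0$.

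Now $k\ge3$, and the same argument gives $[V,C]_{ab}=0$ for crossing levels from different clusters. For $\beta_a=\beta_b$ this entry vanishes automatically, since $C$ connects only equal slopes and $V$ only different ones.

It remains to consider a diagonal block $K$. Write $\tilde F=\tilde F_0+g\tilde F_1+g^2C$. On every edge,
\[
(\tilde F_0)_{aa}-(\tilde F_0)_{cc}=(t_u-t_{ac})(\ve_a-\ve_c),\qquad (\tilde F_1)_{ac}=(t_u-t_{ac})V_{ac}.
\]
So on the block $K$ the matrix $f_0$ is scalar and $f_1=0$. At order $g^2$, Eq.~(\ref{hf}) says that $f_2$ is diagonal on $K$. At order $g^3$ and $t=t_u$, it says that
\[
[V,C]_{KK}=[V_{KK},f_2(t_u)].
\]
The entry $(f_2)_{aa}$ is the coefficient of $g^2$ in $\tr(\Pi_a\tilde F)$. Second-order perturbation theory gives
\[
(f_2)_{aa}=C_{aa}+\sum_cV_{ac}V_{ca}\left[\frac{2(t_u-t_{ac})}{\ve_a-\ve_c}-\frac{t_u-t_{ac}}{\ve_a-\ve_c}\right]
=C_{aa}+\sum_{c:\,t_{ac}\ne t_u}\gamma_{ac}\frac{t_u-t_{ac}}{t-t_{ac}} .
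\]
At $t=t_u$ this equals $2C_{aa}-y_{u,a}$, which yields (\ref{kappa}). $\square$

\medskip
Property (v): {\it the substitution $V\to V\circ e^{s\kappa}$ preserves (iv) and the characteristic polynomial.}

\underline{Proof}: Let $\mathcal D$ be the derivation of the polynomial ring defined by $\mathcal DV_{ab}=\kappa_{ab}V_{ab}$. By (\ref{comm}) and (iv), $\mathcal DH=g^{-2}[F,H]$ modulo $I$. The same relation then holds for the resolvent $(p-H)^{-1}$ and for its residues:
\[
\mathcal D\Pi_K=g^{-2}[F,\Pi_K]\pmod I .
\]
Since $F$ is polynomial in $t$, the right side has no pole at $t_u$ modulo $I$. Hence $\mathcal D$ maps the generators of $I$ into $I$, so $\mathcal DI\subset I$. Likewise, $\mathcal D\det(p-H)=0$ modulo $I$.

The numbers $\kappa_{ab}$ depend only on the products $V_{ac}V_{ca}$, which $\mathcal D$ annihilates. So the integral curve of $\mathcal D$ through $V$ is $V\circ e^{s\kappa}$. Along it, every element of $I$ is an entire function of $s$ whose derivatives all vanish at $s=0$. Thus the curve consists of zeros of $I$, property (iv) holds on it, and $\det(p-H)$ is constant. The dependence on $\tau$ is restored by homogeneity. $\square$

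\section{Integrals for the two-state model}

We prove (\ref{voros}) by a difference equation, as is done for the Voros coefficient of the Weber equation \cite{takei}. After we remove the trace, rescale time and conjugate by a constant diagonal matrix, the LZ Hamiltonian becomes
\[
H_\gamma=\begin{pmatrix}s/2&1\\ \gamma&-s/2\end{pmatrix}.
\]
These operations do not change the integrals in (\ref{voros}). Let $\varrho$ belong to the upper eigenvalue, and put $\mathcal E=\tr(\varrho H_\gamma)$. Primes denote $s$-derivatives. From (\ref{super}),
\[
\mathcal E'=\varrho_{11}-\tfrac12,\qquad i\hbar\mathcal E''=\varrho_{21}-\gamma\varrho_{12},\qquad \mathcal E-s\mathcal E'=\varrho_{21}+\gamma\varrho_{12}.
\]

The matrix
\[
G=\begin{pmatrix}0&1\\ \gamma&-s\end{pmatrix}
\]
commutes with $H_\gamma$ and satisfies $GH_\gamma+i\hbar G'=H_{\gamma-i\hbar}G$. By uniqueness, $G\varrho G^{-1}$ is the series $\varrho$ with $\gamma$ replaced by $\gamma-i\hbar$. Hence
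\[
\mathcal E(\gamma-i\hbar)-\mathcal E(\gamma)=i\hbar\tr(\varrho G^{-1}G')=-\frac{i\hbar}{\gamma}\varrho_{21}
=-\frac{i\hbar}{2\gamma}\big(\mathcal E-s\mathcal E'+i\hbar\mathcal E''\big).
\]

By (\ref{energy}), the terms of $\mathcal E$ of positive order in $\hbar$ are $O(s^{-2})$. In view of (\ref{action}), we can define a formal series $k(\gamma)$ by
\[
\int_{-T}^T\mathcal E\,ds=\tfrac12T^2+2\gamma\ln T+\gamma k(\gamma)+o(1).
\]
Integrate the previous equation from $-T$ to $T$, using $[s\mathcal E]_{-T}^T=T^2+2\gamma+o(1)$ and $[\mathcal E']_{-T}^T=1+o(1)$. The result is
\[
k(\gamma-i\hbar)-k(\gamma)=\frac{i\hbar}2\left(\frac1\gamma+\frac1{\gamma-i\hbar}\right).
\]
With $z=i\hbar\partial_\gamma$, this gives
\[
\partial_\gamma k=-\frac z2\coth\frac z2\;\frac1\gamma=-\sum_{l\ge0}\mathcal B_{2l}(i\hbar)^{2l}\gamma^{-2l-1}.
\]
By scaling, the coefficient of $\hbar^n$ in $k$ is proportional to $\gamma^{-n}$ for $n\ge1$. This fixes the integration constants and proves (\ref{voros}).

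\end{document}
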